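\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{axA}{Axiom (A)}
\newtheorem*{axC}{Axiom (C)}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Rt}{\widetilde{\mathbb{R}}}
\newcommand{\St}{\widetilde{\mathbb{S}}^1}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\bar{X}}
\newcommand{\U}{\bar{U}}
\newcommand{\V}{\bar{V}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
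\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[The fundamental group and the functional equation]{The Weil-\'etale fundamental group and the functional equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Lichtenbaum predicts a topos, attached to a number ring, whose cohomology computes the leading term of the Dedekind zeta function at $s=0$. Morin listed nine axioms for such a topos and deduced the predicted formula from them for totally imaginary fields. Five of the axioms identify abelian fundamental groups with id\`ele class groups, so they contain the regulator from the outset. We prove the formula for every number field without these five axioms. We assume instead that the $L$-functions of rank one local systems have functional equations, and that the cohomology is finitely generated in degrees $\geq3$ and agrees with \'etale cohomology modulo every integer. These conditions follow from Morin's axioms and are in general strictly weaker. They force the abelian fundamental group to be the Arakelov Picard group. If the functional equation is dropped, the Euler characteristic can be any positive number. The main tool is a converse theorem for Hecke characters which uses only twists of finite order.
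\end{abstract}

\maketitle

\section{Introduction}

According to a conjecture of Lichtenbaum \cite{Li2}, an arithmetic scheme should carry a Grothendieck topology in which the compactly supported cohomology of $\Z$ is finitely generated. The Euler characteristic of this cohomology should be the leading term of the zeta function at $s=0$, up to sign. Over finite fields the topology is known, and formulas for special values follow from finite generation (see \cite{Li1}, \cite{Ge}). The aim of this paper is a statement of that kind for number rings, valid for any candidate topos.

Let $F$ be a number field and let $\X$ be the Arakelov compactification of $X=\Spec(\OO_F)$. The candidate which Lichtenbaum built from the Weil group has the right cohomology in degrees $\leq3$, but Flach \cite{Fl} found infinitely generated groups in higher degrees. Morin \cite{M1} then proposed Axioms (1)--(9) for a topos $\gamma:\X_L\to\X_{et}$ over the Artin--Verdier \'etale topos; they are recalled in Section \ref{ss-axioms}. His main theorem states that, for $F$ totally imaginary, the complex $\tau_{\leq2}R\gamma_*(\varphi_!\Z)$ of any such topos computes $\zeta_F^*(0)$. He showed in \cite{M2} that the axioms are consistent. Later work has either constructed the expected complexes directly (\cite{M4}, \cite{FM}, \cite{Tr}, \cite{AM}) or refined the Weil group, as in Clausen's Weil--Moore anima \cite{Cl}. In all these approaches the id\`ele class group, or the regulator map, is part of the input.

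The nine axioms are of two kinds. Axioms (1), (2), (7) and (9) are topological: they concern connectedness, the fibers over closed points, and the vanishing of real cohomology. Axioms (3), (4), (5), (6) and (8) identify the abelian fundamental groups with id\`ele class groups, together with all their structure maps. The class number and the regulator are thus written into the hypotheses. The argument for the necessity of these axioms in \cite{M1} starts from the cohomology groups computed by Lichtenbaum.

We remove these five axioms. They are replaced by two conditions, stated precisely in Section \ref{ss-new}.
\begin{itemize}
\item Axiom (A) is analytic. It asks for a fundamental class $\theta\in H^1(\X_L,\Rt)$ which gives the closed points their usual lengths, and for the standard functional equation of the $L$-functions of unitary rank one local systems.
\item Axiom (C) is cohomological and depends on a truncation level $k$, $2\leq k\leq\infty$. It asks that the hypercohomology of $\tau_{\leq k}R\gamma_*\Z$ agree with \'etale cohomology modulo every integer, and be finitely generated in degrees $\geq3$.
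\end{itemize}
The case $k=2$ is the setting of \cite{M1}. For $k=\infty$ there is no truncation, as in Lichtenbaum's conjecture.

\begin{thm}\label{thm-main}\textbf{\emph{(Lichtenbaum's formalism)}}
Let $F$ be any number field. Let $\gamma:\X_L\to\X_{et}$ satisfy Axioms $(1)$, $(2)$, $(7)$, $(9)$ and $\mathrm{(A)}$, and assume that $\mathrm{(C)}$ holds on $\X$. Let $\varphi:X_L\to\X_L$ be the open embedding, and put
$$\HH^n_c:=\HH^n(\X_{et},\tau_{\leq k}R\gamma_*(\varphi_!\Z)),\qquad H^n_c(X_L,\Rt):=H^n(\X_L,\varphi_!\Rt).$$
Then the following holds.
\begin{itemize}
\item There is a canonical topological isomorphism $\Pic(\X)\simeq\pi_1(\X_L)^{ab}$.
\item The groups $\HH^n_c$ are finitely generated and vanish for $n\geq4$. The map $\HH^n_c\otimes\R\to H^n_c(X_L,\Rt)$ is bijective for all $n$.
\item Cup product with $\theta$ makes $H^*_c(X_L,\Rt)$ an acyclic complex.
\item One has $\mathrm{ord}_{s=0}\,\zeta_F(s)=\sum_n(-1)^n\,n\,\mathrm{rank}\,\HH^n_c$ and
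$$\zeta_F^*(0)=\pm\prod_{n\geq0}|(\HH^n_c)_{tors}|^{(-1)^n}\big/\det(H^*_c(X_L,\Rt),\theta,B^*),$$
where $B^n$ is a basis of $\HH^n_c$ modulo torsion.
\end{itemize}
\end{thm}

The next result shows that Theorem \ref{thm-main} contains \cite[Theorem 1.1]{M1}, that it applies to more topoi, and that the functional equation cannot be omitted.

\begin{thm}\label{thm-sharp}
Let $k=2$.
\begin{enumerate}
\item[(a)] For every number field, Axioms $(1)$--$(9)$ imply $\mathrm{(A)}$ and $\mathrm{(C)}$.
\end{enumerate}
Assume now that $F$ has a complex place, and let $r$ be the rank of $\OO_F^\times$.
\begin{enumerate}
\item[(b)] Some topos satisfies the hypotheses of Theorem \ref{thm-main} but not Axiom $(3)$.
\item[(c)] If $r\geq1$, every positive real number is the absolute value of the Euler characteristic of a topos which satisfies all these hypotheses except the functional equation.
\item[(d)] If $r\geq2$, some topos as in \emph{(c)} gives the correct value $\pm\zeta_F^*(0)$ but violates Axiom $(8)$ for every isomorphism $\Pic(\X)\simeq\pi_1(\X_L)^{ab}$.
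\end{enumerate}
\end{thm}

By (d), the formula for $\zeta_F^*(0)$ does not by itself make the five axioms necessary. Conditions (A) and (C) do, in the following sense. We call a connected \'etale $\X$-scheme \emph{full} if it contains every archimedean place of its function field.

\begin{thm}\label{thm-pi1}
Let $\X_L$ satisfy Axioms $(1)$, $(2)$, $(7)$ and $\mathrm{(A)}$. Let $\U$ be a connected \'etale $\X$-scheme with finite part $U$.
\begin{enumerate}
\item[(a)] There is a unique continuous morphism $r_{\U}:C_U\to\pi_1(\U_L)^{ab}$ which satisfies Axiom $(8)$ at the finite places. It is open and surjective, it lifts the reciprocity map, and it has the compatibilities of Axioms $(4)$, $(5)$ and $(6)$.
\item[(b)] Assume moreover that $(9)$ holds, that $\U$ is full and that $\mathrm{(C)}$ holds on $\U$. Then $r_{\U}$ induces an isomorphism $C_{\U}\simeq\pi_1(\U_L)^{ab}$. Axiom $(8)$ holds at the real places, and at the complex places up to a permutation of them.
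\end{enumerate}
\end{thm}

The proofs rest on a converse theorem. A unitary character of the id\`ele group $\A_K^\times$ will be called \emph{nice} if its twists by Hecke characters \emph{of finite order} have entire $L$-functions with the usual functional equation (Definition \ref{def-nice}).

\begin{thm}\label{thm-conv}
Let $K$ be a number field and let $\chi$ be a nice character of $\A_K^\times$. There is a unique unitary character $\chi'$ of $\A_K^\times/K^\times$ such that $\chi'_w=\chi_w$ at every finite place where $\chi$ is unramified. Moreover $\chi'_w=\chi_w$ at the real places, and the $L$-factors of $\chi$ and $\chi'$ at the complex places agree up to a permutation.
\end{thm}

Criteria for a character of the id\`eles to be a Hecke character go back to Gurevich \cite{Gu}. The usual converse theorems over number fields, such as that of \cite{JL}, use Fourier inversion on the id\`ele class group and therefore need twists of infinite order. Those twists are not available here. Only characters of finite order come from the \'etale topos, and the existence of the others on $\X_L$ is what has to be proved.

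Ray class characters modulo $\fM$ detect congruences only up to units; see \cite{BB} for a discussion of this obstacle. Rohrlich \cite{Ro} found moduli modulo which the units have a very small image. We refine his construction, so that this image also contains few fractions of small height, at every scale. A summation formula and the large sieve then show that the values of $\chi$ on principal ideals are close in mean to a continuous function on $K\otimes\R$.

Two limitations should be mentioned. The root numbers in (A) are prescribed up to one constant, and we do not know whether they may be left arbitrary, as in the converse theorem of Booker \cite{Bo} (see also \cite{AK}). Also, we do not construct a topos satisfying (C) for $k=\infty$; in that case our results describe any such topos satisfying the other hypotheses.

\section{Preliminaries}

\subsection{Notations}
We follow the notations of \cite{M1}. For a number field $K$ we write $C_K$ for the id\`ele class group, $E_K$ for the unit group, $r_K$ for its rank and $\mu_K$ for its torsion. A \emph{Hecke character} is a continuous unitary character of $C_K$. The Pontryagin dual of a group $G$ is $G^D$. For a place $w$, let $\OO_w^\times$ be the maximal compact subgroup of $K_w^\times$, and put $W_{k(w)}=K_w^\times/\OO_w^\times$. A character is \emph{unramified} at $w$ if it kills $\OO_w^\times$. For $w$ archimedean we identify $W_{k(w)}$ with $\R$ by $\log|\cdot|_w$.

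The closed points of a connected \'etale $\X$-scheme $\U$ form a cofinite set of places of its function field $K$, all unramified over $F$. In particular a complex place above a real one never belongs to $\U$. Removing the archimedean points gives the finite part $U$. We put
$$C_{\U}=\mathrm{coker}\Big(\prod_{w\in\U}\OO_w^\times\to C_K\Big),$$
so that $C_{\X}=\Pic(\X)$. The kernel $C^1_{\U}$ of the absolute value is compact. By weak approximation, the groups $W_{k(w)}$ with $w\in U$ generate a dense subgroup of $C_U$. By class field theory, the characters of $\pi_1(\U_{et})$ are the characters of finite order of $C_{\U}$. We call them the \emph{\'etale characters} of $\U$.

We use the Grunwald--Wang theorem in the following form \cite[Chapter X]{AT}: characters of finite order given at finitely many places are the local components of a Hecke character of finite order.

\subsection{Morin's axioms}\label{ss-axioms}
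Let $\mathcal{T}$ be the topos of sheaves on locally compact spaces, and let $B_G$ be the classifying topos over $\mathcal{T}$ of a locally compact group $G$. We write $\U_L=\X_L/\gamma^*\U$. The axioms of \cite[Section 5.2]{M1} are as follows, for $\U$ connected and \'etale over $\X$.
\begin{enumerate}
\item The morphism $\gamma:\X_L\to\X_{et}$ is connected.
\item There is a morphism $t:\X_L\to\mathcal{T}$ over which each $\U_L$ is connected, locally connected and has a point. The fundamental group $\pi_1(\U_L)$ is a strict locally compact pro-group.
\item There is an isomorphism $C_{\U}\simeq\pi_1(\U_L)^{ab}$ which lifts the reciprocity map.
\item Under these isomorphisms, a map $\V\to\U$ induces the norm.
\item For a Galois cover, conjugation corresponds to the Galois action.
\item For a finite cover, the transfer corresponds to the natural map $C_{\U}\to C_{\V}$.
\item The fiber of $\gamma$ over a closed point $v$ is the canonical morphism from $B_{W_{k(v)}}$ to the \'etale topos of $v$. This gives closed embeddings $i_w:B_{W_{k(w)}}\to\U_L$ over $\mathcal{T}$, for $w\in\U$.
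\item The embedding $i_w$ induces the canonical map $W_{k(w)}\to C_{\U}$.
\item One has $H^n(\U_L,\Rt)=0$ for $n\geq2$.
\end{enumerate}
Here $\widetilde{G}=t^*G$ for a locally compact abelian group $G$. We regard $\pi_1(\U_L)^{ab}$ as a topological group by passing to the limit. As in \cite[Sections 3.2 and 6.1]{M1}, Axiom (2) gives
\begin{equation}\label{eq-H1}
H^0(\U_L,\widetilde{G})=G,\qquad H^1(\U_L,\widetilde{G})=\Hom_c(\pi_1(\U_L),G),
\end{equation}
where $\Hom_c$ denotes morphisms of topological pro-groups. We also recall from \cite{Fl} that $H^n(B_\R,\Z)=0$ for $n\geq1$ and $H^n(B_\R,\Rt)=0$ for $n\geq2$.

\subsection{The axioms (A) and (C)}\label{ss-new}
Let $\ee=\prod\ee_w$ be the standard character of $\A_K/K$, so that $\prod_{w<\infty}\ee_w(z)=e^{2\pi i\Tr z}$ for $z\in K$. Let $\chi$ be a continuous unitary character of $\A_K^\times$, not assumed to be trivial on $K^\times$. We denote by $\Lambda(s,\chi)$ and $\epsilon(s,\chi)$ the products over all places of Tate's local $L$-factors and $\epsilon$-factors \cite{Ta}, and by $L_\infty(s,\chi)$ the archimedean part of $\Lambda(s,\chi)$.

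\begin{defn}\label{def-nice}
The character $\chi$ is \emph{nice} if there is a constant $c\neq0$ with the following property. For every Hecke character $\psi$ of finite order, $\Lambda(s,\chi\psi)$ extends to an entire function, bounded in vertical strips, and
$$\Lambda(s,\chi\psi)=c\,\epsilon(s,\chi\psi)\,\Lambda(1-s,\bar\chi\bar\psi).$$
\end{defn}

Because of the constant $c$, this notion does not depend on the choice of $\ee$.

Let $\X_L$ satisfy (1), (2) and (7). We write $\Xi(\U)=H^1(\U_L,\St)$ for the group of unitary rank one local systems on $\U_L$. For $\chi\in\Xi(\U)$ and $w\in\U$, the class $\chi_w:=i_w^*\chi$ is an unramified character of $K_w^\times$. By (7), an \'etale character $\psi$ satisfies $(\gamma^*\psi)_w=\psi_w$.

\begin{axA}
There is a class $\theta\in H^1(\X_L,\Rt)$ with $i_v^*\theta=\log|\cdot|_v$ for all closed points $v$. Moreover, let $\U$ be connected and let $\chi\in\Xi(\U)$ not be of the form $\gamma^*\psi\cdot e^{it\theta}$, with $\psi$ \'etale and $t\in\R$. Then $(\chi_w)_{w\in\U}$ can be completed to a nice character of $\A_K^\times$.
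\end{axA}

We refer to the second requirement as the \emph{functional equation}. The excluded local systems are those whose twists may have poles.

Fix $2\leq k\leq\infty$, and put $\mathcal{C}=\tau_{\leq k}R\gamma_*\Z$ and $\mathcal{N}=R^2\gamma_*\Z$. The next condition concerns a full $\U$. When no $\U$ is specified, it is required for all of them.

\begin{axC}
The map $R\Gamma(\U_{et},\Z)\to R\Gamma(\U_{et},\mathcal{C})$ becomes a quasi-isomorphism after applying $\otimes^L\Z/m$, for every $m\geq1$. The groups $\HH^n(\U_{et},\mathcal{C})$ are finitely generated for $n\geq3$.
\end{axC}

\subsection{\'Etale cohomology}
For connected $\U$, the group $H^2(\U_{et},\Z)$ is the torsion subgroup of $(C^1_{\U})^D$. We denote the torsion-free quotient by $M_{\U}$.

Suppose that $\U$ is full. It is then the complement of a finite set $S$ of finite places in the compactification $\X_K$ of $\Spec(\OO_K)$. By Artin--Verdier duality (see \cite{Bi}, \cite{M3}), the \'etale cohomology of $\Z$ on $\X_K$ is $\Z$, $0$, $Cl(K)^D$, $\Hom(E_K,\Q/\Z)$ in degrees $0,1,2,3$, and zero above. The cohomology of $\Z$ with support in a finite place $w$ is $(\OO_w^\times)^D$, in degree $3$. Hence $H^n(\U_{et},\Z)=0$ for $n\geq4$. With $P_S=\bigoplus_{w\in S}(\OO_w^\times)^D$, we also get an exact sequence
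\begin{equation}\label{eq-loc}
0\to Cl(K)^D\to H^2(\U_{et},\Z)\to P_S\to\Hom(E_K,\Q/\Z)\to H^3(\U_{et},\Z)\to0.
\end{equation}

\begin{lem}\label{lem-H3}
Let $\U$ be full. Then $M_{\U}$ has rank $r_K$. The maximal divisible subgroup of $H^3(\U_{et},\Z)$ has finite index, is isomorphic to $M_{\U}\otimes\Q/\Z$, and has $\ell$-corank $r_K$ for almost all primes $\ell$. For $\U=\X$ the finite quotient is $\mu_F^D$.
\end{lem}
\begin{proof}
The assertions on the index, the corank and the case $\U=\X$ follow from (\ref{eq-loc}). There is an exact sequence
$$0\to(C^1_{\X_K})^D\to(C^1_{\U})^D\to P_S\to\mu_K^D,$$
whose first term is finitely generated of rank $r_K$. This gives the rank of $M_{\U}$. The invariant $e_\ell(G)=\dim G/\ell-\dim G[\ell]$ is additive and vanishes on finite groups. The two sequences therefore give
$$e_\ell(M_{\U})=r_K+e_\ell(P_S)-e_\ell(H^2(\U_{et},\Z))=-e_\ell(H^3(\U_{et},\Z)).$$
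So the two divisible torsion groups have the same corank at every $\ell$.
\end{proof}

\section{Functional equations and Hecke characters}

In this section we prove Theorem \ref{thm-conv}. We write $d=[K:\Q]$, $\OO=\OO_K$, $E=E_K$, and $\fd$ for the different. The space $K_\infty=K\otimes\R$ is given the norm $\|x\|=\max_\tau|\tau x|$, where $\tau$ runs over the complex embeddings. Every nonzero element $x$ of a fractional ideal $\fa$ satisfies $\|x\|\geq N\fa^{1/d}$. By Minkowski's theorem, some nonzero element satisfies $\|x\|\ll N\fa^{1/d}$.

\subsection{Moduli with few units}
For a nonzero ideal $\fm$, let $E_\fm$ be the image of $E$ in $(\OO/\fm)^\times$. For $u\in E_\fm$, consider the lattice
$$\Delta_u=\{(\alpha,\beta)\in\OO^2:\ u\alpha\equiv\beta\bmod\fm\}.$$
The \emph{height} $h(u)\geq1$ is the least value of $\max(\|\alpha\|,\|\beta\|)$ at a nonzero point of $\Delta_u$.

\begin{prop}\label{prop-moduli}
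There is a constant $C$, depending only on $K$, with the following property. For every $P\geq1$ there is an ideal $\fM\neq\OO$, all of whose prime factors have norm $>P^d$, such that:
\begin{enumerate}
\item[(i)] for every $T\geq1$, at most $CT^{1/4}$ elements $u\in E_\fM$ have $h(u)\leq T$;
\item[(ii)] if $h(u)\leq T\leq P$, then $u$ is the class of a unit $\varepsilon$ with $\|\varepsilon\|\leq T^d$.
\end{enumerate}
\end{prop}

Put $\delta=1/(100d^2)$ and $f(\fm)=|E_\fm|\,N\fm^{-\delta}$. We call $\fm$ \emph{thin} if $f(\fm)\leq f(\fm')$ for every divisor $\fm'$ of $\fm$. This means that, for every $\fq\mid\fm$, the kernel of $E_\fm\to E_{\fm/\fq}$ has order at most $N\fq^\delta$. In particular $|E_\fm|\leq N\fm^\delta$.

\begin{lem}\label{lem-lcm}
The intersection of two thin ideals is thin.
\end{lem}
\begin{proof}
Let $E(\fa)$ be the kernel of $E\to E_\fa$. One has $E(\fa\cap\fm)=E(\fa)\cap E(\fm)$ and $E(\fa+\fm)\supseteq E(\fa)E(\fm)$. Hence $f(\fa\cap\fm)f(\fa+\fm)\leq f(\fa)f(\fm)$. If $\fm$ is thin, it follows that $f(\fa\cap\fm)\leq f(\fa)$ for every $\fa$. For $\fm,\fn$ thin and $\fa$ dividing $\fm\cap\fn$, we get $f(\fm\cap\fn)=f(\fa\cap\fm\cap\fn)\leq f(\fa)$.
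\end{proof}

The next lemma is a variant of Rohrlich's construction \cite{Ro}.

\begin{lem}\label{lem-thin}
Let $\mathcal{P}$ be a set of prime ideals of positive natural density. For every sufficiently large $Z$ there is a thin ideal $\fm$, composed of primes in $\mathcal{P}$, with $Z^{1/2}\leq N\fm\leq Z$.
\end{lem}
\begin{proof}
Fix an integer $\nu\geq8d/\delta$ and put $x=Z^{1/\nu}$. There are $\gg x/\log x$ prime numbers $p\in(x/2,x]$ which are norms of members of $\mathcal{P}$. By Brun's sieve \cite[Theorem 2.2]{HR}, only $O_\nu(x\log\log x/\log^2x)$ primes $p\leq x$ are such that $p-1$ has no prime factor in $[\log^2x,x^{1/\nu}]$. So $\gg x/\log x$ of our primes have $p-1=\ell b$, with $\ell$ in this interval and hence $b\leq x/\log^2x$. For large $x$, some $\nu$ of them share the same $b$, say $p_i-1=\ell_ib$.

Let $\fm_0$ be the product of $\nu$ corresponding members of $\mathcal{P}$. The group $(\OO/\fm_0)^\times$ is killed by $b\ell_1\cdots\ell_\nu\leq x^2$. Since $E$ is generated by at most $d$ elements, $|E_{\fm_0}|\leq x^{2d}$. Let $\fm$ be a divisor of $\fm_0$ which minimizes $f$. It is thin, and
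$$N\fm^{-\delta}\leq f(\fm)\leq f(\fm_0)\leq Z^{2d/\nu}(2^{-\nu}Z)^{-\delta}.$$
Hence $2^{-\nu}Z^{3/4}\leq N\fm\leq Z$.
\end{proof}

\begin{lem}\label{lem-kummer}
Let $\xi\in K^\times\setminus E$. There is a set $\mathcal{P}_\xi$ of prime ideals, of positive natural density, modulo which $\xi$ is not congruent to a unit.
\end{lem}
\begin{proof}
Choose a prime $\ell$ which does not divide some valuation of $\xi$. Then $\xi\notin EK^{\times\ell}$. This remains true over $K(\mu_\ell)$, whose degree is prime to $\ell$. By Kummer theory, $\xi^{1/\ell}\notin K':=K(\mu_\ell,E^{1/\ell})$. Take the primes, prime to $\ell$ and $\xi$, which split completely in $K'$ but not in $K'(\xi^{1/\ell})$. Modulo such a prime every unit is an $\ell$-th power, and $\xi$ is not. Chebotarev's theorem gives the density.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-moduli}]
By Lemma \ref{lem-thin}, we can choose $Z\geq\max(P,2)$ and thin ideals $\fm_j$ ($j\geq1$), composed of primes of norm $>P^d$, with
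$$Z^{2^{j-1}}\leq N\fm_j\leq Z^{2^j}.$$
There are finitely many non-units $\xi=\beta/\alpha$ with $\alpha,\beta\in\OO\setminus\{0\}$ and $\|\alpha\|,\|\beta\|\leq Z$. For each of them choose a thin ideal $\neq\OO$, composed of primes in $\mathcal{P}_\xi$ of norm $>Z^d$. Let $\fn$ be the intersection of these ideals. Take $J\geq1$ with $N\fn\leq Z^{2^J}$, and put
$$\fM=\fn\cap\fm_1\cap\dots\cap\fm_J.$$
This ideal is thin by Lemma \ref{lem-lcm}, and $N\fM\leq Z^{3\cdot2^J}$.

Fix $T\geq1$. If $N\fM\leq T^{18d}$, then (i) follows from $|E_\fM|\leq N\fM^\delta$. So for (i) we may assume that $N\fM>T^{18d}$, while in (ii) we have $N\fM>T^d$. For each $u$ with $h(u)\leq T$ choose a nonzero point $(\alpha,\beta)\in\Delta_u$ of norm at most $T$. Neither coordinate vanishes, since the other would be a nonzero element of $\fM$. Put $\xi(u)=\beta/\alpha$.

We first bound the fibers of $\xi$. If $\xi(u)=\xi(u')$, then $(u-u')\alpha\alpha'\equiv0\bmod\fM$. So $u'/u$ is trivial modulo $\fM/\fq$, where $\fq=\fM+\alpha\alpha'\OO$ has norm at most $T^{2d}$. By thinness, $u'/u$ has order at most $D=T^{2d\delta}$. An abelian group with $d$ generators has at most $D^{d+1}$ elements of order $\leq D$. Hence each fiber has at most $T^{2d(d+1)\delta}$ elements.

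Next we count the values of $\xi$. Suppose that $T\leq Z$. No prime factor of $\fn$ divides $\alpha$, so $\xi(u)\equiv u$ modulo each of these primes. By the choice of $\fn$, the element $\xi(u)$ is a unit. Since $|\tau\alpha|\geq T^{1-d}$ for all $\tau$, we have $\|\xi(u)\|\leq T^d$. There are $O(\log^d2T)$ such units. If $T\leq P$, then $\alpha$ is prime to $\fM$, so $u$ is the class of $\xi(u)$. This proves (ii).

Suppose that $T>Z$. Let $j$ be minimal with $Z^{2^{j-1}}>T^{3d}$. Then $j\geq2$ and $Z^{2^j}\leq T^{12d}$. We have $j\leq J$, since otherwise $N\fM\leq T^{18d}$. If $u\equiv u'\bmod\fm_j$, then $\alpha\beta'-\alpha'\beta$ lies in $\fm_j$ and has absolute norm at most $(2T^2)^d<N\fm_j$. So it vanishes and $\xi(u)=\xi(u')$. Hence $\xi$ takes at most $|E_{\fm_j}|\leq T^{12d\delta}$ values.

In both cases there are $O(T^{12d\delta+2d(d+1)\delta})=O(T^{1/4})$ elements $u$, with a constant depending only on $K$.
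\end{proof}

From now on we write $N\fM=Y^{2d}$.

\begin{lem}\label{lem-count}
For $u\in E_\fM$ and $R\geq1$, the lattice $\Delta_u$ has $O_R(Y^dh(u)^{-d})$ points of norm at most $RY$.
\end{lem}
\begin{proof}
Cover the ball by $O_R(1)$ sets of diameter at most $Y/2$. Taking differences, it is enough to count points of norm at most $Y/2$. The determinant of two such points lies in $\fM$ and has norm less than $Y^2$, so it vanishes. These points therefore lie on one $K$-line, hence in a real subspace of dimension $d$. They are $h(u)$-separated, so there are $O((1+Y/h(u))^d)$ of them. Finally $h(u)\ll Y$ by Minkowski's theorem, since $\Delta_u$ has index $Y^{2d}$ in $\OO^2$.
\end{proof}

\subsection{A summation formula}
Let $\chi$ be nice, and let $\ff$ be the conductor of its finite part $\chi_f$. For $\alpha\in\OO\setminus\{0\}$ prime to $\ff$ put
$$a(\alpha)=\prod_{w\nmid\ff\infty}\chi_w(\alpha),$$
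and put $a(\alpha)=0$ for all other $\alpha\in\OO$. This function is completely multiplicative and equal to $1$ on $E$.

By Dirichlet's unit theorem there is a continuous function $\rho:K_\infty^\times\to[0,1]$, invariant under positive scalars and compactly supported modulo them, such that $\sum_{\varepsilon\in E}\rho(\varepsilon x)=1$. Let $G\in C_c^\infty(0,\infty)$ have Mellin transform $\mathcal{M}G$, and define
$$G^*(x)=\frac1{2\pi i}\int_{(2)}\mathcal{M}G(1-s)\frac{L_\infty(s,\bar\chi)}{L_\infty(1-s,\chi)}\,x^{-s}\,ds.$$
Put $g(x)=\rho(x)G(|Nx|)$ and $g^*(x)=\rho(x)G^*(|Nx|)$. The integrand has no pole in $\Re s>0$, and $|Nx|\asymp\|x\|^d$ on the support of $\rho$. So $g$ has compact support, and
\begin{equation}\label{eq-decay}
g^*(x)\ll_\sigma\|x\|^{-\sigma}\qquad\text{for every }\sigma>0.
\end{equation}

Let $\fM$ be prime to $\ff$. Put $\fa=(\fM\ff\fd)^{-1}$ and $\ee_\fM=\prod_{w\mid\fM}\ee_w$. Note that
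\begin{equation}\label{eq-e}
\ee_\fM(z)=e^{2\pi i\Tr z}\qquad\text{for }z\in(\fM\fd)^{-1}.
\end{equation}
Implied constants may depend on $K$, $\chi$ and $G$, but not on $\fM$ or $u$.

\begin{prop}\label{prop-voronoi}
There are numbers $b(y)\ll1$, for $y\in\fa\setminus\{0\}$, such that
$$\sum_{u\in E_\fM}A_u(\beta)=\sum_{u\in E_\fM}B_u(\beta)\qquad\text{for all }\beta\in\OO,$$
where
$$A_u(\beta)=\sum_{\substack{\alpha\in\OO\setminus\{0\}\\ u\alpha\equiv\beta\ (\fM)}}a(\alpha)g(\alpha/Y),\qquad
B_u(\beta)=Y^{-d}\sum_{y\in\fa\setminus\{0\}}b(y)g^*(Yy)\,\ee_\fM(u\beta y).$$
\end{prop}
\begin{proof}
Define a function $\Phi_\beta=\prod\Phi_{\beta,w}$ on the finite ad\`eles $\A_f$ as follows. For $w\mid\ff$ it is $\bar\chi_w$ on $\OO_w^\times$ and zero elsewhere. For $w\nmid\ff$ it is the characteristic function of $\beta+\fM\OO_w$. Its Fourier transform is $\widehat\Phi_\beta(y)=\ee_\fM(\beta y)\widehat\Phi_0(y)$. The function $\bar\chi_f\widehat\Phi_0$ is invariant under $\prod_{w<\infty}\OO_w^\times$, vanishes outside the closure of $\fa$, and is bounded by $N\fM^{-1}$.

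Let $\mathcal{U}\subseteq\prod_{w<\infty}\OO_w^\times$ be the congruence subgroup of level $\fM$. Let $\psi$ be a character of the finite group $\A_f^\times/K^\times\mathcal{U}$, viewed as a Hecke character with trivial archimedean part. Write $Z(\Phi,\omega,s)=\int_{\A_f^\times}\Phi(x)\omega(x)|x|^sd^\times x$. The local functional equations \cite{Ta} and Definition \ref{def-nice} give
$$L_\infty(s,\chi)\,Z(\Phi_\beta,\chi\psi,s)=c'\,L_\infty(1-s,\bar\chi)\,Z(\widehat\Phi_\beta,\bar\chi\bar\psi,1-s).$$
Here $c'$ is the product of $c$ and the archimedean $\epsilon$-factors of $\chi$, which are constants. Both sides are entire and bounded in vertical strips.

Summing over $\psi$ restricts both integrals to $K^\times\mathcal{U}$. The integrands are then $\mathcal{U}$-invariant, so the integrals become the same multiple of sums over $K^\times/E(\fM)$. For any summable function $\phi$ on this quotient,
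$$\sum_{\alpha\in K^\times/E(\fM)}\phi(\alpha)=\sum_{u\in E_\fM}\sum_{\alpha\in K^\times}\rho(\alpha)\phi(u\alpha).$$
Put $b(y)=c'N\fM\,\bar\chi_f(y)\widehat\Phi_0(y)$. We obtain
$$L_\infty(s,\chi)D(s)=L_\infty(1-s,\bar\chi)D^*(1-s),$$
where, for $\Re s>1$,
\begin{align*}
D(s)&=\sum_u\sum_{u\alpha\equiv\beta}\rho(\alpha)a(\alpha)|N\alpha|^{-s},\\
D^*(s)&=Y^{-2d}\sum_u\sum_y\rho(y)b(y)\,\ee_\fM(u\beta y)|Ny|^{-s}.
\end{align*}
The function $D$ is entire. It has polynomial growth in vertical strips by Stirling's formula and the Phragm\'en--Lindel\"of principle. By Mellin inversion,
$$\sum_uA_u(\beta)=\frac1{2\pi i}\int_{(2)}\mathcal{M}G(s)Y^{ds}D(s)\,ds.$$
Move the line to $\Re s=-1$, apply the functional equation and replace $s$ by $1-s$. The result is $\sum_uB_u(\beta)$.
\end{proof}

Divide $K_\infty$ into unit cubes $Q_\mathbf{n}$, $\mathbf{n}\in\Z^d$. The points of $Y\fa$ are $\gg Y^{-1}$ apart. So each cube contains $O(Y^d)$ of them, and $O((tY)^d)$ nonzero ones have norm at most $t$. Using (\ref{eq-decay}), with $\sigma=1/4$ near the origin, we get
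\begin{equation}\label{eq-cubes}
\sum_{y\neq0,\ Yy\in Q_\mathbf{n}}|b(y)g^*(Yy)|^2\ll Y^d(1+|\mathbf{n}|)^{-2d-4}.
\end{equation}

\begin{lem}\label{lem-sieve}
For $u\in E_\fM$ and $R\geq1$,
$$\sum_{\|\beta\|\leq RY}\big(|A_u(\beta)|+|B_u(\beta)|\big)\ll_RY^dh(u)^{-1/2}.$$
\end{lem}
\begin{proof}
The bound for $A_u$ follows from Lemma \ref{lem-count}. For $B_u$ we use the usual proof of the large sieve. Choose $\tilde u\in\ff$ with $\tilde u\equiv u\bmod\fM$. By (\ref{eq-e}), $B_u=Y^{-d}\sum_\mathbf{n}S_\mathbf{n}$, where
$$S_\mathbf{n}(\beta)=\sum_{y\neq0,\ Yy\in Q_\mathbf{n}}b(y)g^*(Yy)e^{2\pi i\Tr(\tilde u\beta y)}.$$
Let $W\geq0$ be a Schwartz function on $K_\infty$ which is at least $1$ on the ball of radius $R$ and whose Fourier transform has compact support. Expand $\sum_{\beta\in\OO}W(\beta/Y)|S_\mathbf{n}(\beta)|^2$ and apply Poisson summation in $\beta$. Together with (\ref{eq-cubes}), this gives
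$$\sum_{\|\beta\|\leq RY}|S_\mathbf{n}(\beta)|^2\ll_RY^{2d}(1+|\mathbf{n}|)^{-2d-4}\,\Sigma,$$
where $\Sigma$ is the number of $(y,\lambda)\in\fa\times\fd^{-1}$ with $\|y\|\ll Y^{-1}$ and $\|\tilde uy-\lambda\|\ll_RY^{-1}$.

Choose $z\in\fM\ff\fd$ with $0<\|z\|\ll Y^2$. The map $(y,\lambda)\mapsto(zy,z(\tilde uy-\lambda))$ sends these pairs injectively to points of $\Delta_u$ of norm $O_R(Y)$. So $\Sigma\ll_RY^dh(u)^{-d}$ by Lemma \ref{lem-count}. The Cauchy--Schwarz inequality now gives
$$\sum_{\|\beta\|\leq RY}|S_\mathbf{n}(\beta)|\ll_RY^{2d}h(u)^{-d/2}(1+|\mathbf{n}|)^{-d-2},$$
and it remains to sum over $\mathbf{n}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-conv}}
Let $\fM_j$ be the ideal of Proposition \ref{prop-moduli} for $P=j$. For large $j$ it is prime to $\ff$, and $Y_j\to\infty$. Let $m_j$ be the measure on $K_\infty^\times$ which gives mass $Y_j^{-d}$ to each point $\beta/Y_j$ with $0\neq\beta\in1+\ff$. These measures converge vaguely to a Lebesgue measure $dx$.

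\subsubsection{Approximation by continuous functions}
Let $\Omega$ be a relatively compact open subset of $K_\infty^\times$, and choose $G$ with $G(|Nx|)=1$ on $\Omega$. Let $E[T]$ be the finite set of units with $\|\varepsilon\|\leq T^d$. Fix $T$ so large that $\sum_{\varepsilon\in E[T]}\rho(\varepsilon^{-1}x)=1$ on $\Omega$. Let $j\geq T$ be large, write $\fM=\fM_j$ and $Y=Y_j$, and let $\beta\in(1+\ff)\cap Y\Omega$.

The elements of $E[T]$ are distinct modulo $\fM$. For $\varepsilon\in E[T]$, a nonzero term of $A_\varepsilon(\beta)$ has $\varepsilon\alpha-\beta\in\fM$ of norm $O_T(Y)$, so that $\varepsilon\alpha=\beta$. Hence
$$\sum_{\varepsilon\in E[T]}A_\varepsilon(\beta)=a(\beta).$$
By (\ref{eq-e}) we have $\ee_\fM(\varepsilon\beta y)=\ee_\fM(\varepsilon y)e^{2\pi i\Tr(\varepsilon(\beta-1)y)}$. Hence $\sum_{\varepsilon\in E[T]}B_\varepsilon(\beta)=\Theta_j(\beta/Y)$, where
$$\Theta_j(x)=Y^{-d}\sum_{\varepsilon\in E[T]}\sum_yb(y)g^*(Yy)\,\ee_\fM(\varepsilon y)e^{-2\pi i\Tr(\varepsilon y)}e^{2\pi i\Tr(\varepsilon xYy)}.$$
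By (\ref{eq-cubes}), $Y^{-d}\sum_y|b(y)g^*(Yy)|(1+\|Yy\|)\ll1$. So the functions $\Theta_j$ are bounded and Lipschitz, uniformly in $j$.

By Proposition \ref{prop-moduli}, every other $u\in E_\fM$ has $h(u)>T$, and the sum of $h(u)^{-1/2}$ over these $u$ is $O(T^{-1/4})$. Proposition \ref{prop-voronoi} and Lemma \ref{lem-sieve} therefore give
\begin{equation}\label{eq-approx}
\int_\Omega|a(Y_jx)-\Theta_j(x)|\,dm_j\ll_\Omega T^{-1/4}
\end{equation}
for all sufficiently large $j$. The implied constant depends neither on $T$ nor on $j$.

\subsubsection{Passage to the limit}
Exhaust $K_\infty^\times$ by relatively compact open sets $\Omega_1\subseteq\Omega_2\subseteq\cdots$. Apply (\ref{eq-approx}), the Arzel\`a--Ascoli theorem and a diagonal argument. After passing to a subsequence of the $j$, we find continuous functions $\Psi_l$ with
$$\limsup_j\int_{\Omega_l}|a(Y_jx)-\Psi_l(x)|\,dm_j\leq1/l\qquad\text{for all }l.$$
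It follows that $\int_{\Omega_l}|\Psi_l-\Psi_{l'}|\,dx\leq2/l$ for $l'\geq l$, and that $\int_{\Omega_l}\big||\Psi_l|-1\big|\,dx\leq1/l$. So $\Psi_l$ converges in $L^1_{loc}(K_\infty^\times)$ to a function $\Psi$ with $|\Psi|=1$.

Let $0\neq\alpha\in1+\ff$. Multiplication by $\alpha$ maps the support of $m_j$ injectively into itself, and $a(\alpha\beta)=a(\alpha)a(\beta)$. Hence
$$\int_\Omega|\Psi_l(\alpha x)-a(\alpha)\Psi_l(x)|\,dx\leq2/l$$
whenever $\Omega\cup\alpha\Omega\subseteq\Omega_l$. Thus $\Psi(\alpha x)=a(\alpha)\Psi(x)$ almost everywhere. These $\alpha$ generate a dense subgroup of $K_\infty^\times$, and this group acts continuously on $L^1_{loc}$. So the line spanned by $\Psi$ is stable under $K_\infty^\times$, which acts on it by a continuous unitary character $\lambda$. We conclude that
$$a(\alpha)=\lambda(\alpha)\qquad\text{for }0\neq\alpha\in1+\ff.$$
This says that the character defined by $\chi$ on the ideals prime to $\ff$ is a Gr\"ossencharakter modulo $\ff$. The associated id\`ele class character $\chi'$ agrees with $\chi$ at the finite places $w\nmid\ff$. It is unique by weak approximation.

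\subsubsection{The archimedean places}
Let $\psi$ be of finite order, and such that $\chi_w\psi_w$ and $\chi'_w\psi_w$ are ramified for all $w\mid\ff$. By the Grunwald--Wang theorem, such a $\psi$ exists with arbitrary signs at the real places. The quotient
$$H(s)=\frac{\Lambda(s,\chi\psi)}{\Lambda(s,\chi'\psi)}=\frac{L_\infty(s,\chi\psi)}{L_\infty(s,\chi'\psi)}$$
has no zero or pole in $\Re s>0$. By the two functional equations, its divisor is invariant under $s\mapsto1-\bar s$. So it has no zero or pole at all.

Change the sign of $\psi$ at a single real place $w$. This shows that $L(s,\chi_w)/L(s,\chi_w\mathrm{sgn})$ has the same divisor as its analogue for $\chi'$. If $\chi_w=\mathrm{sgn}^e|\cdot|^{it}$, the rightmost point of this divisor is $-it$. It is a pole for $e=0$ and a zero for $e=1$. Hence $\chi_w=\chi'_w$.

The products of the complex factors $\Gamma_{\mathbb{C}}(s+z_w)$ of $\chi$ and of $\chi'$ now have the same poles, with multiplicities. These poles determine the numbers $z_w$ up to order. This completes the proof.\qed

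\section{Application to the arithmetic fundamental group}

In this section $\X_L$ satisfies Axioms (1), (2), (7) and (A).

\subsection{The Hecke character of a local system}

\begin{prop}\label{prop-natural}
Let $\U$ be connected. For $\chi\in\Xi(\U)$ there is a unique Hecke character $\chi^\natural$ with $\chi^\natural_w=\chi_w$ at all finite and all real points of $\U$. The map $\chi\mapsto\chi^\natural$ is an injective homomorphism $\Xi(\U)\to C_U^D$.

If $\U$ is full, the image lies in $C_{\U}^D$. In that case there is a permutation $\sigma$ of the complex places such that $\chi_w=\chi^\natural_{\sigma w}$, as characters of $\R$, for all $\chi$ and all complex $w$.
\end{prop}
\begin{proof}
If $\chi=\gamma^*\psi\cdot e^{it\theta}$, take $\chi^\natural=\psi|\cdot|^{it}$. Otherwise apply (A) and Theorem \ref{thm-conv}. A Hecke character is determined by almost all its components, so $\chi^\natural$ is unique and multiplicative in $\chi$.

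Suppose that $\chi^\natural=1$. The $L$-function of any completion of $(\chi_w)$ then has a pole at $s=1$, so no completion is nice. By (A), $\chi=\gamma^*\psi\cdot e^{it\theta}$ with $\psi|\cdot|^{it}=1$. Hence $t=0$, $\psi=1$ and $\chi=1$.

Let $\U$ be full. All archimedean $\chi_w$ are then given, and they are unramified. The $L$-factor of $(z/|z|)^e|z|_w^{it}$ is $\Gamma_{\mathbb{C}}(s+it+|e|/2)$. So Theorem \ref{thm-conv} shows that $\chi^\natural$ is unramified at infinity, and that each $\chi$ admits some permutation $\sigma$. The $\chi$ which admit a given $\sigma$ form the kernel of a homomorphism from $\Xi(\U)$ to a real vector space. Since $\Xi(\U)\otimes\Q$ is not a finite union of proper subspaces, one of these homomorphisms is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-pi1} (a)]
Write the abelianized fundamental pro-group as $(G_i)$, so that $\Xi(\U)=\bigcup G_i^D$. We may assume that $\theta$ factors through every $G_i$. The graph of $\natural:G_i^D\to C_U^D$ is closed, since it is defined by the equations $\chi_w=\eta_w$ for $w\in U$. The source is locally compact, and the target is locally compact and $\sigma$-compact. By the closed graph theorem the map is continuous.

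As $\natural$ is injective, its dual $C_U\to G_i$ has dense image. The composite of this dual with $\theta$ is $\log|\cdot|$, which is proper. So $C_U\to G_i$ is proper, and $G_i=C_U/Z_i$ with $Z_i$ compact. In the limit we obtain
$$r_{\U}:C_U\longrightarrow C_U\big/\textstyle\bigcap Z_i=\pi_1(\U_L)^{ab}.$$
This map satisfies (8) at the finite places by construction, and is unique by density.

The compatibilities can be checked on characters, and there on almost all local components. The equality $(\gamma^*\psi)^\natural=\psi$ says that $r_{\U}$ lifts the reciprocity map. Let $f:\V\to\U$ be a map of connected \'etale $\X$-schemes, and let $f(w')=w$. By (7), the induced map $W_{k(w')}\to W_{k(w)}$ is the norm. Hence
\begin{equation}\label{eq-norm}
(f^*\chi)^\natural=\chi^\natural\circ N.
\end{equation}
This is (4), and the case of a deck transformation is (5). Finally let $f$ be finite. By the double coset formula, the transfer of the Frobenius at $w$ is the product of the Frobenius elements at the points $w'\mid w$. The map $C_U\to C_V$ acts in the same way on uniformizers. This is (6).
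\end{proof}

\begin{cor}\label{cor-low}
For connected $\U$ one has $H^1(\U_L,\Z)=0$ and $H^1(\U_L,\Rt)=\R\theta$. In particular $R^1\gamma_*\Z=0$. If $(9)$ holds, then $H^2(\U_L,\Z)=\Xi(\U)/e^{i\R\theta}$.
\end{cor}
\begin{proof}
The first assertions follow from (\ref{eq-H1}), since every continuous morphism $C_U\to\R$ is a multiple of $\log|\cdot|$. The last follows from the sequence $0\to\Z\to\Rt\to\St\to0$.
\end{proof}

\subsection{Descent}

\begin{lem}\label{lem-descent}
Let $\U$ be connected with function field $K$, and let $\eta$ be a Hecke character of $K$. Suppose that $\eta\circ N\in\Xi(\U_i)^\natural$ for the members of a covering $\{\U_i\to\U\}$ by connected objects. Then $\eta\in\Xi(\U)^\natural$.
\end{lem}
\begin{proof}
For $\V$ \'etale over $\U$, call an $\St$-torsor on $\V_L$ \emph{good} if its Hecke character on each component is $\eta\circ N$. By (\ref{eq-norm}), restrictions of good torsors are good. By Proposition \ref{prop-natural}, two good torsors on the same $\V_L$ are isomorphic. By assumption there are good torsors $\mathcal{L}_i$ over the $\U_i$.

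The torsors which are \'etale locally good form a gerbe on $\U_{et}$. By (\ref{eq-H1}) its band is the constant sheaf $\R/\Z$, with the discrete topology. Tate's theorem states that $H^2(G_K,\Q/\Z)=0$ (see \cite[\S6.5]{Se}), and hence $H^2(G_K,\R/\Z)=0$. So the gerbe has an object $\mathcal{L}'$ over a nonempty open $U'\subseteq U$. Its Hecke character differs from $\eta$ by a character of finite order. After shrinking $U'$ and twisting by an \'etale character, we may assume that $\mathcal{L}'$ is good.

Choose isomorphisms $\phi_i:\mathcal{L}'\to\mathcal{L}_i$ over $U'\times_{\U}\U_i$. Let $\V$ be a component of $\U_i\times_{\U}\U_j$. The isomorphisms $\mathcal{L}_i\to\mathcal{L}_j$ form a principal homogeneous space under $\mathbb{S}^1$, both over $\V$ and over the connected object $\V\times_{\U}U'$. Hence $\phi_j\phi_i^{-1}$ extends uniquely to $\V$. By uniqueness these extensions satisfy the cocycle condition. The $\mathcal{L}_i$ therefore glue to a torsor on $\U_L$ which extends $\mathcal{L}'$. Its Hecke character is $\eta$.
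\end{proof}

\subsection{The abelian fundamental group}

\begin{thm}\label{thm-onto}
Assume that $(9)$ holds, that $\U$ is full and that $\mathrm{(C)}$ holds on $\U$. Then $\Xi(\U)^\natural=C_{\U}^D$. Moreover $\HH^n(\U_{et},\mathcal{C})=0$ for $n\geq4$, and $\HH^3(\U_{et},\mathcal{C})$ is the quotient of $H^3(\U_{et},\Z)$ by its maximal divisible subgroup.
\end{thm}
\begin{proof}
Let $Q^n$ be the hypercohomology over $\U_{et}$ of the cone of $\Z\to\mathcal{C}$. By (C), these groups are uniquely divisible. Since $\gamma_*\Z=\Z$ and $R^1\gamma_*\Z=0$, they vanish for $n<2$, and $Q^2=\mathcal{N}(\U)$. We have $\HH^n(\U_{et},\mathcal{C})=Q^n$ for $n\geq4$, and an exact sequence
\begin{equation}\label{eq-leray}
\begin{split}
0\to H^2(\U_{et},\Z)&\to H^2(\U_L,\Z)\to\mathcal{N}(\U)\\
&\to H^3(\U_{et},\Z)\to\HH^3(\U_{et},\mathcal{C})\to Q^3\to0.
\end{split}
\end{equation}
For $n\geq3$ the group $Q^n$ is divisible and finitely generated, hence zero. The image of $\mathcal{N}(\U)$ in $H^3(\U_{et},\Z)$ is divisible with finitely generated cokernel. So it is the maximal divisible subgroup. This proves the assertions on $\HH^n$.

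By Lemma \ref{lem-H3}, this image has corank $r_K$ at some prime, so $\dim_\Q\mathcal{N}(\U)\geq r_K$. The \'etale cohomology groups in (\ref{eq-leray}) are torsion. Hence $H^2(\U_L,\Z)=\Xi(\U)/e^{i\R\theta}$ has rank at least $r_K$. It embeds in $(C^1_{\U})^D$, which has rank $r_K$. Therefore, for any $\eta\in C_{\U}^D$, there are $m\geq1$ and $\chi\in\Xi(\U)$ with $\eta^m=\chi^\natural$.

The image of $\chi$ in $\mathcal{N}(\U)$ is divisible by $m$. By Corollary \ref{cor-low}, $\mathcal{N}$ is the sheaf associated to $\V\mapsto\Xi(\V)/e^{i\R\theta}$. Since $e^{i\R\theta}$ is divisible, there are a covering by connected $\U_i$ and classes $\chi_i\in\Xi(\U_i)$ with $\chi_i^m=\chi|_{\U_i}$. The Hecke character $(\eta\circ N)/\chi_i^\natural$ is killed by $m$, and is unramified at the finite and real points of $\U_i$. So it is an \'etale character of $\U_i$, and $\eta\circ N\in\Xi(\U_i)^\natural$. Lemma \ref{lem-descent} gives $\eta\in\Xi(\U)^\natural$.
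\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-pi1} (b)]
The kernel of $r_{\U}$ is the annihilator of $\Xi(\U)^\natural=C_{\U}^D$, that is, the kernel of $C_U\to C_{\U}$. The assertion on the archimedean places is contained in Proposition \ref{prop-natural}.
\end{proof}

\section{Cohomology}

\subsection{The leading term at $s=0$}
Let $\mathbf{V}=\bigoplus_{v\mid\infty}W_{k(v)}=\R^{X_\infty}$, with basis $(e_v)$, and let $\mathbf{V}^1$ be the kernel of the sum of the coordinates. Let $\iota:\mathbf{V}\to\Pic(\X)$ be the canonical map. It fits into an exact sequence
\begin{equation}\label{eq-pic}
0\to\Log(E_F)\to\mathbf{V}^1\to\Pic^1(\X)\to Cl(F)\to0,
\end{equation}
where $\Pic^1(\X)=C^1_{\X}$. The regulator $R_F$ is the covolume of $\Log(E_F)$ relative to $\mathbf{V}^1\cap\Z^{X_\infty}$.

The following computation is that of \cite{Li2} and \cite[Section 6.2]{M1}, with an additional matrix $\sigma$. The complexes which occur are concentrated in degrees $1$ and $2$. For these, $\det(H^*_c,\theta,B^*)$ is the inverse of the determinant of $\cup\theta:H^1_c\to H^2_c$ in the bases $B^1,B^2$. By the \emph{Euler characteristic} we mean the right hand side of the formula for $\zeta_F^*(0)$ in Theorem \ref{thm-main}.

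\begin{prop}\label{prop-euler}
Let $\X_L$ satisfy $(1)$, $(2)$, $(7)$ and $(9)$. Suppose given an isomorphism $\pi_1(\X_L)^{ab}\simeq\Pic(\X)$ which identifies $H^1(\X_L,\widetilde{G})$ with $\Hom_c(\Pic(\X),G)$ for $G=\Z,\R,\mathbb{S}^1$. Suppose that the archimedean points induce the map $\iota\circ\sigma$, where $\sigma\in GL(\mathbf{V})$ preserves the sum of the coordinates. Suppose finally that $\HH^3(\X_{et},\mathcal{C})\simeq\mu_F^D$ and $\HH^n(\X_{et},\mathcal{C})=0$ for $n\geq4$. Then
$$\HH^n_c=0,\quad\Z^{X_\infty}/\Z,\quad\Pic^1(\X)^D,\quad\mu_F^D\qquad\text{for }n=0,1,2,3.$$
The second and third assertions of Theorem \ref{thm-main} hold with $\theta=\log|\cdot|$, and the Euler characteristic is
$$\pm\frac{|Cl(F)|\,R_F}{|\mu_F|\,\det\sigma}.$$
\end{prop}
\begin{proof}
By (9) and the exponential sequence, $H^n(\X_L,\Z)=\Z,\ 0,\ \Pic^1(\X)^D$ for $n=0,1,2$. Let $i:\coprod_{v\mid\infty}B_\R\to\X_L$ be the closed complement of $\varphi$, and let $u_v$ be the point of $\X_{et}$ at $v$. Since $\Z$ has no higher cohomology on $B_\R$, we have $R\gamma_*i_*\Z=\bigoplus u_{v*}\Z$. The sheaf $\gamma_*\Z=\Z$ surjects onto this sum. So there is an exact triangle
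$$\tau_{\leq k}R\gamma_*(\varphi_!\Z)\to\mathcal{C}\to\bigoplus_{v\mid\infty}u_{v*}\Z,$$
which gives the groups $\HH^n_c$.

The map $H^1(\X_L,\Rt)\to H^1(\X_L,i_*\Rt)=\mathbf{V}^*$ sends $\theta$ to the sum of the coordinates. Hence
$$H^1_c(X_L,\Rt)=\R^{X_\infty}/\R,\qquad H^2_c(X_L,\Rt)=(\mathbf{V}^1)^*,$$
and the other groups vanish. Cup product commutes with connecting maps up to sign. So $\cup\theta$ sends the class of $e_v$ to $\pm$ the $v$-th coordinate on $\mathbf{V}^1$. It is an isomorphism, and it carries $\HH^1_c$ onto the lattice dual to $\mathbf{V}^1\cap\Z^{X_\infty}$.

It remains to describe $\HH^2_c\to(\mathbf{V}^1)^*$. Put $\mathcal{G}=\Rt/\varphi_!\Z$. The kernel of $\mathcal{G}\to\St$ is $i_*\Z$, so $H^1(\X_L,\mathcal{G})=\Pic(\X)^D$. The map $\mathcal{G}\to i_*\Rt$ sends a character $\chi$ to the linear form $\lambda\in\mathbf{V}^*$ with $\chi\circ\iota\circ\sigma=e^{2\pi i\lambda}$. Compare the connecting maps of the sequences
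$$0\to\varphi_!\Z\to\Rt\to\mathcal{G}\to0,\qquad0\to\varphi_!\Rt\to\Rt\to i_*\Rt\to0.$$
We find that $\chi|_{\Pic^1(\X)}\in\HH^2_c$ is sent to $\lambda|_{\mathbf{V}^1}$. By (\ref{eq-pic}), this map has kernel $Cl(F)^D$, and its image is the lattice dual to $\sigma^{-1}\Log(E_F)$. So it becomes bijective after tensoring with $\R$, and $\cup\theta$ has determinant $\pm R_F/\det\sigma$ in integral bases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The first assertion is Theorem \ref{thm-pi1} (b). By Corollary \ref{cor-low}, Theorem \ref{thm-onto} and Lemma \ref{lem-H3}, Proposition \ref{prop-euler} applies, and $\sigma$ is a permutation matrix by Proposition \ref{prop-natural}. The groups $\HH^1_c$ and $\HH^2_c$ have rank $r_F=\mathrm{ord}_{s=0}\,\zeta_F(s)$. We conclude by the class number formula $\zeta_F^*(0)=-|Cl(F)|R_F/|\mu_F|$.
\end{proof}

\subsection{The sheaf $R^2\gamma_*\Z$}\label{ss-R2}
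We prove Theorem \ref{thm-sharp} (a). For totally imaginary $F$, the sheaf $\mathcal{N}$ is computed in \cite[Section 6.3]{M1}. The argument below uses infinity types instead.

Assume (1)--(9) and $k=2$. By (3) and (8), $\Xi(\U)=C_{\U}^D$ with the usual local components. So (A) holds by Hecke's theorem. By (3), (4) and (9), $R^1\gamma_*\Z=0$ and $H^2(\U_L,\Z)=(C^1_{\U})^D$, with restriction maps dual to the norm. The torsion subgroup $H^2(\U_{et},\Z)$ vanishes locally. Hence $\mathcal{N}$ is the sheaf associated to $\U\mapsto M_{\U}$.

Let $K_\infty^1$ be the identity component of the kernel of the norm on $K_\infty^\times$. A character of $C_K^1$ has finite order if and only if it kills $K_\infty^1$. By a theorem of Weil \cite{We}, a character of $K_\infty^1$ extends to a Hecke character if and only if it kills a subgroup of finite index of $E_K$. Let $T(\U)$ be the group of such characters of $K_\infty^1$ which kill $\OO_w^\times$ for all complex $w\in\U$. Then $M_{\U}\subseteq T(\U)$. Conversely, let $\lambda\in T(\U)$ and $w\in\U$. By the Grunwald--Wang theorem, some Hecke character extending $\lambda$ is unramified at $w$, and hence on a neighborhood of $w$. So $\mathcal{N}$ is also the sheaf associated to $T$.

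Restriction to the circles $\OO_w^\times$ gives an exact sequence of presheaves
\begin{equation}\label{eq-types}
0\to\Hom(E_K,\Q)\to T(\U)\to\bigoplus_{v\in X_\infty}\mathcal{B}_v(\U)\to0,
\end{equation}
where
$$\mathcal{B}_v(\U)=\bigoplus_{w\mid v,\ w\notin\U}H^0(K_w,\Z(1))$$
and complex conjugation acts on $\Z(1)$ by $-1$. The last map is onto because a torsion-free group of units is discrete in $K_\infty^\times$ and meets the product of the circles trivially. The first term is the direct image, from the generic point, of a uniquely divisible Galois module. So it is an acyclic sheaf.

We claim that $\mathcal{B}_v$ is a sheaf, and that $R\Gamma(\U_{et},\mathcal{B}_v)=0$ for full $\U$. Let $I^\bullet$ be an injective resolution of the $G_{F_v}$-module $\Z(1)$. The presheaves
$$\U\mapsto\bigoplus_{w\mid v}H^0(K_w,I^q),\qquad\U\mapsto\bigoplus_{w\mid v,\ w\in\U}H^0(K_w,I^q)$$
are acyclic sheaves. Indeed, the first is the direct image of $I^q$ from $\Spec(F_v)$, and the second is a skyscraper at $v$. The projection from the first to the second is surjective on sections, so its kernel $\mathcal{K}^q$ is acyclic.

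The cohomology presheaves of $\mathcal{K}^\bullet$ are $\bigoplus_{w\mid v,\,w\notin\U}H^q(K_w,\Z(1))$. For $q>0$ they vanish locally. Near a point $x\in\U$, it suffices to pass to a quadratic extension which splits at $x$ and makes every real $w\notin\U$ complex. Thus $\mathcal{K}^\bullet$ is an acyclic resolution of $\mathcal{B}_v$. Its sections over a full $\U$ are zero, which proves the claim.

Let $\U$ be full. We have shown that $\mathcal{N}(\U)=\Hom(E_K,\Q)$ and that $\mathcal{N}$ has no higher cohomology on $\U$. This gives the first half of (C), and $\HH^n(\U_{et},\mathcal{C})=0$ for $n\geq4$. In the sequence (\ref{eq-leray}) we have $\mathcal{N}(\U)=M_{\U}\otimes\Q$, and its image in $H^3(\U_{et},\Z)$ is $M_{\U}\otimes\Q/\Z$. By Lemma \ref{lem-H3} and a comparison of coranks, this image is the maximal divisible subgroup. So $\HH^3(\U_{et},\mathcal{C})$ is finite, and equal to $\mu_F^D$ for $\U=\X$.\qed

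\section{Examples}

We prove parts (b), (c) and (d) of Theorem \ref{thm-sharp} by reattaching one complex point of Morin's topos $\X_W$. The following facts are taken from \cite{M2}. The topos $\gamma:\X_W\to\X_{et}$ satisfies (1)--(9). There is a morphism $j:B_{W_F}\to\X_W$ over $\mathcal{T}$, lying over the generic point. For each place $w$, let $\vartheta_w:W_{F_w}\to W_F$ be the Weil map and $q_w:W_{F_w}\to W_{k(w)}$ the projection. By the definition of $\X_W$, there is a natural transformation $q_w^*i_w^*\to\vartheta_w^*j^*$. It is necessarily an isomorphism on torsors.

\subsection{The construction}
Fix a complex place $v$ and real numbers $(a_w)_{w\mid\infty}$ with $\sum a_w=1$ and $a_v\neq0$. For $w\mid\infty$ let $s_w:\R\to W_{F_w}$ be the section of $q_w$ with image $\R_{>0}$. The identity component of $W_F$ is abelian, so
$$\kappa(x)=\prod_{w\mid\infty}\vartheta_w(s_w(a_wx))$$
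defines a homomorphism $\R\to W_F$. Put $g=j\circ B_\kappa:B_\R\to\X_W$. Let $\X_\kappa$ be the topos obtained by gluing along $g^*$ (see \cite[IV.9.5]{SGA}). Its objects are the triples $(\mathcal{F},\mathcal{G},\mathcal{G}\to g^*\mathcal{F})$, with $\mathcal{F}$ in $\X_W$ and $\mathcal{G}$ in $B_\R$.

Let $o:\X_W\to\X_\kappa$ be the open embedding. The functor $o_*\mathcal{F}=(\mathcal{F},g^*\mathcal{F},\mathrm{id})$ commutes with finite limits and with all colimits. So it is the inverse image of a morphism $p:\X_\kappa\to\X_W$. It is fully faithful and has the left exact left adjoint $o^*$. Hence $p$ is connected and locally connected. We regard $\X_\kappa$ as a topos over $\mathcal{T}$ through $p$.

An \'etale sheaf $\mathcal{F}$ on $\X$ consists of a sheaf on $\X-\{v\}$, a set $\mathcal{F}_v$, and a map from $\mathcal{F}_v$ to the generic stalk $\mathcal{F}_{\bar\eta}$. Let $\mathcal{F}^+$ be obtained by replacing $\mathcal{F}_v$ with $\mathcal{F}_{\bar\eta}$. Thus $\U^+$ is $\U$ with all the places above $v$ added. Since $\R$ is connected, $g^*\gamma^*\mathcal{F}^+$ is the constant object $\mathcal{F}_{\bar\eta}$. The formula
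$$\gamma_\kappa^*\mathcal{F}=(\gamma^*\mathcal{F}^+,\ \mathcal{F}_v,\ \mathcal{F}_v\to\mathcal{F}_{\bar\eta})$$
therefore defines a morphism $\gamma_\kappa:\X_\kappa\to\X_{et}$.

\begin{prop}\label{prop-example}
The topos $\X_\kappa$ satisfies $(1)$, $(2)$, $(7)$, $(9)$ and $\mathrm{(C)}$, and has a class $\theta$ as in $\mathrm{(A)}$. One has $\pi_1(\U_\kappa)^{ab}=C_{\U^+}$. Proposition \ref{prop-euler} applies with $\sigma(e_v)=\sum a_we_w$ and $\sigma(e_w)=e_w$ for $w\neq v$.
\end{prop}
\begin{proof}
The functor $\gamma_\kappa^*$ is fully faithful, because $\gamma^*$ and the constant functor from sets to $B_\R$ are. The fiber of $\gamma_\kappa$ over $v$ is the new copy of $B_\R$, and the other closed fibers are those of $\gamma$. This gives (1) and (7).

The slice $\U_\kappa$ is again glued along an inverse image functor, with open part $\U^+_W$. So the direct image from $\U^+_W$ is exact, preserves objects constant over $\mathcal{T}$, and induces an equivalence on locally constant objects. Therefore $\U_\kappa$ is connected over $\mathcal{T}$. It has the same fundamental group as $\U^+_W$, and the same cohomology with coefficients in any $\widetilde{G}$. This gives (2), (9) and the value of $\pi_1^{ab}$.

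The proof of (C) in Section \ref{ss-R2} now applies, with the summand $\mathcal{B}_v$ omitted from (\ref{eq-types}). Finally, the new point induces the one-parameter subgroup of $\Pic(\X)$ given by $\kappa$, namely $x\mapsto\iota(x\sum a_we_w)$. This gives $\sigma$. Since $\sum a_w=1$, the class $p^*\theta$ restricts to the identity of $\R$ at $v$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm-sharp}}
For (b), take $a_v=1$ and $a_w=0$ for $w\neq v$. Then $g$ and $i_v$ induce the same pull-back on torsors, also after localizing to $\U^+$. So the elements of $\Xi(\U)=C_{\U^+}^D$ have their usual local components, and (A) holds by Hecke's theorem. Axiom (3) fails for $\U=\X-\{v\}$, because the Lie groups $C_{\U^+}$ and $C_{\U}$ have dimensions $r+1$ and $r+2$.

For (c), Proposition \ref{prop-euler} gives the Euler characteristic $\pm\zeta_F^*(0)/a_v$. When $r\geq1$, the number $a_v\neq0$ is arbitrary.

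For (d), choose two further archimedean places $w,w'$, and take $\sigma(e_v)=e_v+e_w-e_{w'}$. Then $\det\sigma=1$, so the Euler characteristic is $\pm\zeta_F^*(0)$. By density, an isomorphism $\Pic(\X)\simeq\pi_1(\X_\kappa)^{ab}$ which satisfies (8) at the finite places must be that of Proposition \ref{prop-example}. This isomorphism violates (8) at $v$, since $\iota$ has discrete kernel.\qed

\end{document}
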